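# Optimal model timesteps for probabilistic ML models of chaotic systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The model timestep affects how well an autoregressive model of a chaotic system generalizes. Parthipan et al. (2025) found experimentally that longer timesteps improve forecasts up to a sweet spot, and proposed a search for one fixed timestep. This paper determines the trade-off mathematically and improves on every fixed timestep. We study a quantised categorical model with $N$ training pairs per cell, in the limit of a fine grid. For smooth non-resonant systems in any dimension, including single-scale Lorenz 96, we give an exact formula for the mean squared error and two-sided bounds on the CRPS. For expanding maps we give matching bounds on the quadratic score. On the circle, the best fixed timestep is about $\log N/(K_0+K_2)$, where $K_0$ and $K_2$ are the topological and correlation entropies, and its risk is $N^{-K_2/(K_0+K_2)+o(1)}$. We then give a data-driven rule that takes one long, state-dependent step followed by short ones. For expanding maps it is optimal among all schedules up to a constant. On the circle its risk is $O(N^{-1/2})$, which is polynomially better than any fixed timestep unless all periodic orbits have the same Lyapunov exponent.

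## 1 Introduction

A regularization parameter is most useful when we know what it controls and how to set it. Parthipan et al. (2025) argued that the model timestep is such a parameter. In a chaotic system, a longer timestep produces more training pairs in which similar inputs have different outputs ('SIDO'). Their evidence is experimental. It leaves open how large the benefit is, where the sweet spot lies, and whether a single timestep is the right thing to look for.

This paper answers these questions for the unlimited-capacity version of the categorical model they used for Lorenz 96.

Section 3 proves that longer timesteps help, with an exact formula that requires no hyperbolicity. Section 4 explains why. For this model the benefit comes neither from making fewer iterations nor from less overfitting. A roll-out is a histogram estimator, and its first timestep sets the bin width. This gives a sharp bias–variance law.

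Section 5 uses the law to locate the best fixed timestep, and then to beat it with a rule based on the amount of SIDO at the initial state. Section 6 compares the guarantees, and Section 7 states their limits. The proofs are in the appendices. We report no experiments.

## 2 Background

We first review work on choosing the timestep, and then the older ideas that our proofs use.

### 2.1 Timesteps in learned forecasts

Pangu-Weather (Bi et al., 2023) combines several timesteps and applies the longest first. Levang et al. (2026) train one network on many timesteps and measure the trade-off empirically.

The closest theory is recent. Somalwar et al. (2026) compare one-step and direct prediction for stable linear systems. One-step models are more efficient under full observation, while direct models can have less bias under partial observation. Spitzer et al. (2026) show that cascading exact transitions between coarse states loses information. They prove that an intermediate cascade depth is optimal in a solvable, non-chaotic model, where the competing error comes from limited capacity.

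To our knowledge, no earlier result gives matching finite-sample bounds across timesteps for nonlinear chaotic systems, or an optimal data-driven schedule.

### 2.2 Quantised models of chaotic dynamics

Counting transitions between cells is Ulam's method (Ulam, 1960; Klus et al., 2016). It is known to add numerical diffusion (Froyland et al., 2013). For Markov state models, longer lags are known to reduce discretization error (Sarich et al., 2010).

We borrow two further ideas. Rounding errors along orbits can become independent and uniform (Vladimirov, 2015; Guihéneuf, 2016). Histograms have a bias–variance trade-off (Scott, 1979), and $N^{-1/2}$ is the familiar rate for smoothing a density with jumps (van Eeden, 1985).

## 3 When does a longer model timestep help?

### 3.1 System

Let $f$ be a $C^1$ map of $\mathbb R^d$ or the torus $\mathbb T^d$, with everywhere invertible derivative. Time is counted in applications of $f$, and $T$ is the lead time. Forecasts start near a point $x$ drawn from an absolutely continuous, compactly supported law $\nu$. Define

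$$A_t=Df^t(x),\qquad a_t=Df^{T-t}(f^tx)^\top \mathbf e_1,\qquad s_t=|a_t|/|a_0| .$$

Thus $a_t$ is the sensitivity of the first coordinate at time $T$ to the state at time $t$, and $a_0=A_t^\top a_t$. The ratio $s_t$ compares the effect of an error made at time $t$ with that of an initial error.

This section assumes non-resonance:

**(G)** For every nonzero $(k_1,\dots,k_T)\in(\mathbb Z^d)^T$, we have $\sum_t(A_t-I)^\top k_t\neq0$ for almost every $x$.

Appendix A verifies (G) for the time-$\Delta$ map of single-scale Lorenz 96, for all but countably many $\Delta$.

### 3.2 Model

Let $B=[0,1)^d$ and $h=1/M$, with $M$ an integer. The grid is $x+h\mathbb Z^d$, and the initial cell is $x+hB$. Up to a vanishing error, this is the same as placing the grid at a uniformly random offset and starting from the cell of a $\nu$-distributed state.

Fix a continuous positive input density $\rho$. For each cell and each timestep $\tau$, independently draw $N$ inputs from $\rho$ conditioned on that cell, and record the cells containing their images under $f^\tau$. The model's transition probabilities are the observed frequencies, which maximize the likelihood. The case $N=\infty$ describes any model that learns the law of the next cell exactly.

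A *schedule* is a sequence $0=t_0<t_1<\dots<t_m=T$. A roll-out applies the model with timesteps $t_j-t_{j-1}$ in turn, and outputs a uniform point $\hat Y$ of the final cell. A *fixed timestep* $\tau\le T$ means $t_j=\min(j\tau,T)$.

### 3.3 Scores

The truth is $Y=f^T(X)$, with $X$ drawn from $\rho$ conditioned on the initial cell. Let $Y'$ be an independent copy. Write $p,\hat p$ for the densities of $Y,\hat Y$, and $F,\hat F$ for the distribution functions of their first coordinates (in a local chart on the torus). We use three relative losses:

$$\ell_{\rm MSE}=\frac{\mathbb E(\hat Y_1-Y_1)^2}{\mathbb E(Y'_1-Y_1)^2},\qquad 
\ell_{\rm CRPS}=\frac{\int(\hat F-F)^2}{\int F(1-F)},\qquad 
\ell_{\rm quad}=\frac{\|\hat p-p\|_2^2}{\|p\|_2^2}.$$

The first compares an ensemble member with a member of the ideal ensemble. The other two are the relative excess of the CRPS and of the quadratic (Brier) score over the ideal forecast (Gneiting and Raftery, 2007).

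The *risk* $R$ is any limit point, as $M\to\infty$, of the loss averaged over $x$ and the training data. Constants $c,C>0$ may depend on the system, but never on $N$, $T$ or the schedule. We write $\asymp$ for equality up to such constants.

### 3.4 Results

**Theorem 1.** *Assume (G). For any schedule and any $N\le\infty$, put $S=\sum_{j=1}^m s_{t_j}^2$. Then*

$$R_{\rm MSE}=1+\mathbb E S,$$

$$\frac13\,\mathbb E\Big(\frac{S}{12+S}\Big)^2\le R_{\rm CRPS}\le\frac4N+24d^2\,\mathbb E\Big(\sum_{j=1}^m s_{t_j}\Big)^2 .$$

Each step ending at time $t$ adds exactly $\mathbb Es_t^2$ to the mean squared error. Multiplying a fixed timestep by an integer greater than one therefore strictly reduces this error at every common lead time. The CRPS bounds give the following by summing a geometric series.

**Corollary 2.** *Suppose also that $ce^{-\lambda_+t}\le s_t\le Ce^{-\lambda_-t}$ on the support of $\nu$, with $\lambda_->0$. Then*

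$$ce^{-4\lambda_+t_1}\le R_{\rm CRPS}\le 4/N+Ce^{-2\lambda_-t_1}.$$

An ensemble of $N$ true trajectories has relative excess CRPS $1/N$. To match that order, a first step of length $\log N/(2\lambda_-)$ is sufficient, and one of length $\log N/(4\lambda_+)-O(1)$ is necessary. The hypothesis expresses exponential sensitivity. Since $\|A_t\|^{-1}\le s_t\le\|A_t^{-1}\|$, it holds, for example, for expanding maps.

## 4 Why does it help, and why only up to a point?

### 4.1 Two explanations that fail for this model

The first is the number of iterations. Compare a step of length $\log N/(2\lambda_-)$ followed by unit steps with the same steps in reverse order. Both schedules use the same models the same number of times. By Corollary 2, the first has $R_{\rm CRPS}=O(1/N)$, while the second has $R_{\rm CRPS}\ge c$.

The second is reduced overfitting, measured by the ratio of validation score to training score. Fix a cell with $N\ge2$, and score the empirical law $G$ of its binned outputs by

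$$\mathbb E_Gk(\hat y,y)-\tfrac12\mathbb E_Gk(\hat y,\hat y').$$

The choices $k(y,y')=|y-y'|$, $(y-y')^2$ and $\mathbf 1\{y\ne y'\}$ give the CRPS, the squared error of the mean, and half the Brier score. Let $\Gamma>0$ be the mean of $k$ over two independent outputs. Since $k(y,y)=0$, the expected training score is $(1-1/N)\Gamma/2$ and the expected validation score is $(1+1/N)\Gamma/2$. This is the usual finite-ensemble calculation (Ferro et al., 2008).

The ratio is $(N+1)/(N-1)$ at every timestep. For this model, it cannot locate the sweet spot.

### 4.2 The timestep sets a bin width

Write the state at time $t$ as $f^tx+hA_tu$. As $h\to0$, the true dynamics in the coordinate $u$ become the identity, and the truth becomes uniform on $B$. The grid at time $t$ becomes the partition

$$\mathcal P_t=\{A_t^{-1}(k-\theta_t+B):k\in\mathbb Z^d\},\qquad \theta_t=M(f^tx-x)\bmod 1 .$$

Its cells have volume $1/J_t$ and diameter of order $\delta_t$, where

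$$J_t=|\det A_t|,\qquad \delta_t=\|A_t^{-1}\| .$$

This gives a *tangent model*. At step $j$, each cell of $\mathcal P_{t_{j-1}}$ holds $N$ independent uniform training points. The roll-out picks one point $V_j$ of its current cell, and moves to the cell of $\mathcal P_{t_j}$ containing it. It ends at a uniform point $V_{m+1}$ of the last cell. Appendix A proves that this model has the same limiting risks as the original.

The first step is therefore a histogram of $N$ points in $B$, with bins $\mathcal P_{t_1}$. For an expanding map, the number of bins is of order $J_{t_1}$. This is also the number of different outputs per input, so it measures SIDO.

The timestep is thus a regularization parameter. In this model, however, it is the *short* step that smooths heavily.

### 4.3 A sharp bias–variance law

From now on, $f$ is a $C^2$ *expanding map* of $\mathbb T^d$: $|Df(x)w|\ge\Lambda|w|$ for all $x,w$, with $\Lambda>1$. The law $\nu$ is uniform, and $R$ means $R_{\rm quad}$. Condition (G) is no longer needed.

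**Theorem 3.** *Let the schedule be any measurable function of $x$, and put $g_j=J_{t_j}/J_{t_{j-1}}$. Then*

$$c\,\mathbb E\Big[\delta_{t_1}+\frac1N\sum_{j=1}^m(cg_j-1)_+\Big]\le R\le\mathbb E\Big[C\delta_{t_1}+\prod_{j=1}^m\Big(1+\frac{g_j}N\Big)-1\Big].\tag{1}$$

*In particular,*

$$R\ge c\,\mathbb E[\delta_{t_1}+J_{t_1}/N].\tag{2}$$

Up to constants, the bias depends only on the first step. Every long step adds variance.

## 5 Which timestep should be used?

### 5.1 The best fixed timestep

Let $K_0=\log|\deg f|$ be the topological entropy. For $d=1$, let $P(q)$ be the pressure of $-q\log|f'|$. Then $K_2=-P(2)>0$ is the correlation entropy of the absolutely continuous invariant measure.

**Corollary 4.** *For every fixed timestep $\tau\le T$,*

$$\min(1,R)\asymp\min\Big(1,\ \mathbb E\delta_\tau+\frac T\tau\,\frac{e^{K_0\tau}}N\Big).\tag{3}$$

*For $d=1$, the following also hold.*

1. *$\mathbb E\delta_\tau\asymp e^{-K_2\tau}$, and every schedule that does not depend on $x$ has $R\ge cN^{-K_2/(K_0+K_2)}$.*
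2. *If $\log N/K_0\le T\le N^{o(1)}$, the best fixed timestep and its risk satisfy*
$$\tau^*=(1+o(1))\frac{\log N}{K_0+K_2},\qquad R^*=N^{-K_2/(K_0+K_2)+o(1)} .$$
3. *$K_2\le K_0$, with strict inequality unless all periodic orbits have the same Lyapunov exponent.*

The sweet spot therefore exists even with unlimited capacity, and it grows logarithmically with the amount of data.

### 5.2 A rule that does better

A fixed timestep is too short for weakly stretched states and too long for strongly stretched ones. The following rule adapts to the state without knowing $f$.

1. Take $N$ additional independent pilot trajectories from the initial cell.
2. At each time $t$, form the convex hull of the cells they occupy. Let $\mathrm{vol}_t$ be its volume and $\mathrm{wid}_t$ its smallest width, in cell units.
3. Let $\hat\tau$ be the first $t\ge1$ with $\mathrm{vol}_t\,\mathrm{wid}_t\ge N$, or $T$ if no such $t\le T$ exists.
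4. Take one step of length $\hat\tau$, followed by unit steps.

On the circle, the rule lengthens the first step until one input has outputs spanning $\sqrt N$ cells.

**Theorem 5.** *For $T\le\sqrt N$, the rule satisfies*

$$R\le C\,\mathbb E\min_{1\le t\le T}\big(\delta_t+J_t/N\big).$$

*By (2), it is within a constant factor of the best schedule chosen as a function of $x$ with full knowledge of $f$. If $d=1$ and $T\ge\log N/(2\log\Lambda)$, then $R\le CN^{-1/2}$.*

After its first step, the rule produces a forecast at every unit of time, with no interpolation model.

## 6 Benchmarking the rule against other schedules

The table collects the guarantees on the circle, for $\log N/\min(K_0,2\log\Lambda)\le T\le N^{o(1)}$.

| Schedule | Risk |
|---|---|
| Unit timestep | $\ge c$ |
| One direct step to time $T$ | $\ge c$ |
| Best fixed timestep | $N^{-K_2/(K_0+K_2)+o(1)}$ |
| Rule of Section 5.2 | $\le CN^{-1/2}$ |
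| Any schedule that is a function of $x$ | $\ge cN^{-1/2}$ |

The gap can be large. Take $f(x)=2x-\frac{\varepsilon}{2\pi}\sin2\pi x$ with $0<\varepsilon<1$. The variational principle, applied to the fixed point $0$, gives $K_2\le2\log(2-\varepsilon)$, while $K_0=\log 2$.

For $\varepsilon=0.9$, every fixed timestep has risk at least $cN^{-0.22}$, against $CN^{-0.5}$ for the rule. As $\varepsilon\to1$, the fixed-timestep exponent tends to zero.

## 7 Future work

### 7.1 Neural networks

The lower bounds on bias apply to any perfectly trained model of the quantised state. The variance bounds are for the count model. A network that shares parameters across cells may have a different variance, and may benefit from SIDO in the way Parthipan et al. propose. Our results do not decide this.

### 7.2 More realistic data

We assume independent training pairs in every cell, a continuous input density, and a state that is observed up to rounding. The fine-grid limit keeps $T$ well inside the predictability limit. Single trajectories on fractal attractors, and hidden variables such as those of two-scale Lorenz 96, are not covered. Beyond expanding maps, the exponents in Corollary 2 do not match.

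## 8 Conclusions

For quantised categorical models, the benefit of a longer timestep can be calculated. It comes from lengthening the first step, which narrows the bins of an implicit histogram. For expanding maps, the resulting bias–variance law locates the best fixed timestep. A first step chosen from the observed amount of SIDO is optimal among schedules up to a constant, and on the circle it is typically better than every fixed timestep by a power of the sample size.

## Appendix A. The fine-grid limit

### A.1 Reduction to the tangent model

**Lemma A.** *Assume (G), or that $f$ is expanding. Fix $N$ and $T$. For almost every $x$, each expected loss differs by $o(1)$, as $M\to\infty$, from its value in the tangent model with phases $\theta_t$. The losses are bounded uniformly in $x$ and in large $M$.*

*Proof.* The points $x,fx,\dots,f^Tx$ are almost surely distinct. An expanding map has only countably many eventually periodic points. Under (G), if $f^s=f^t$ on a set of positive measure, then $A_s=A_t$ almost everywhere on it, which (G) forbids.

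All cells reachable at time $t_j$ lie within $O(h)$ of $f^{t_j}x$, so there are boundedly many. For small $h$, different steps therefore use different cells and independent training data.

In the coordinates of Section 4.2, the grid is exactly $\mathcal P_t$. The step from time $s$ to time $t$ is

$$u\mapsto A_t^{-1}\,\frac{f^{t-s}(f^sx+hA_su)-f^tx}{h},$$

which tends to the identity in $C^1$ on bounded sets. The input density on each cell tends to the uniform one. Each transition probability therefore differs from its tangent value by $o(1)$, uniformly in the phases. The finitely many training labels can then be coupled to agree with probability $1-o(1)$. For $N=\infty$, convergence of the transition probabilities is enough.

The rescaled true density is bounded, has bounded support, and tends to $\mathbf 1_B$ in $L^1$, uniformly in $x$. Forecast densities have bounded support and are at most $J_T$. The losses are unchanged by the rescaling, under which the first coordinate becomes $a_0\cdot u$. Their denominators stay bounded below, since $|a_0|$ is bounded below on the support of $\nu$. Both claims follow. ∎

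By dominated convergence, we may work in the tangent model. There are finitely many schedules for each $T$, so this also covers schedules chosen using $x$ or independent pilot data.

### A.2 Equidistribution of the phases

**Lemma B.** *Under (G), $\mathbb E\,g(x,\theta_1,\dots,\theta_T)\to\iint g\,d\nu\,d\theta$ for every bounded $g$ that is measurable in $x$ and continuous in the phases. For an expanding map, the same holds for functions of $x$ and one phase $\theta_t$.*

*Proof.* By Fejér approximation, it suffices to show that $\int\varphi(x)e^{2\pi iM\psi(x)}dx\to0$, for integrable $\varphi$ and $\psi=\sum_tk_t\cdot(f^tx-x)$ with $k\ne0$.

We have $\nabla\psi\ne0$ almost everywhere. In the first case this is (G). In the second it holds because $A_t-I$ is invertible. Hence $\psi$ pushes $\varphi\,dx$ forward to an absolutely continuous measure, and the Riemann–Lebesgue lemma applies. ∎

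Expected tangent losses are continuous in the phases, because volumes of intersections of cells are.

### A.3 Condition (G) for Lorenz 96

Let $f$ be the time-$\Delta$ map of a complete real-analytic vector field on $\mathbb R^d$ that has an equilibrium with invertible Jacobian $L$. At the equilibrium, the sum in (G) is $\sum_t(e^{t\Delta L}-I)^\top k_t$.

This is entire in $\Delta$, and its $r$th derivative at zero is $(L^r)^\top\sum_tt^rk_t$. By the Vandermonde determinant, these derivatives cannot all vanish for $r=1,\dots,T$. So, outside a countable set of $\Delta$, the sum is nonzero at the equilibrium for every $k\ne0$. It is analytic in $x$, and hence nonzero almost everywhere.

Lorenz 96 is $\dot x_i=(x_{i+1}-x_{i-2})x_{i-1}-x_i+\gamma$, with $\gamma>0$ and $d\ge4$. It is complete because its quadratic terms conserve $|x|^2$. At the equilibrium $(\gamma,\dots,\gamma)$, the eigenvalues are $\gamma(\omega-\omega^{-2})-1$ with $\omega^d=1$. The number $\omega-\omega^{-2}$ is real only when it equals $0$ or $-2$, so no eigenvalue vanishes.

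## Appendix B. Proof of Theorem 1

By Lemmas A and B, we may use the tangent model with independent uniform phases. Fix $x$, and rescale all the $a_t$ so that $|a_0|=1$. The true first coordinate is $a_0\cdot U$, with $U$ uniform on $B$.

### B.1 Mean squared error

After averaging over the training data, $V_1$ is uniform on $B$, and $V_{j+1}$ is uniform in the cell of $\mathcal P_{t_j}$ containing $V_j$. Therefore

$$V_{j+1}-V_j=A_{t_j}^{-1}(W_j-W_j'),\tag{4}$$

where $W_j'=A_{t_j}V_j+\theta_{t_j}\bmod1$, and $W_j$ is a fresh uniform point of $B$.

The phase $\theta_{t_j}$ is uniform and independent of all earlier variables, so $W'_j$ is too. Using $a_0=A_t^\top a_t$,

$$a_0\cdot V_{m+1}=a_0\cdot V_1+\sum_ja_{t_j}\cdot(W_j-W_j'),\tag{5}$$

with all the vectors $V_1,W_j,W'_j$ independent and uniform on $B$. The mean squared distance of (5) from $a_0\cdot U$ is $(1+S)/6$. The ideal value is $1/6$, which proves the formula.

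### B.2 CRPS lower bound

By Jensen's inequality, the mean of $\int(\hat F-F)^2$ is at least $\int(\bar F-F)^2$, where $\bar F$ is the distribution function of (5). Let $\phi$ be the characteristic function of $a_0\cdot U$, and $\chi$ that of the sum over $j$. Plancherel's theorem gives

$$\int(\bar F-F)^2=\frac1{2\pi}\int|\phi(\omega)|^2\,\frac{(1-\chi(\omega))^2}{\omega^2}\,d\omega .$$

The function $\chi$ is the product of $(\sin y/y)^2$ over $y=\omega a_{t_j,i}/2$. The elementary inequality $(\sin y/y)^2\le(1+y^2/3)^{-1}$ gives $\chi\le(1+\omega^2S/12)^{-1}$. For $|\omega|\le1$, we thus have

$$1-\chi\ge\frac{\omega^2S}{12+S},\qquad |\phi|^2\ge1-\frac{\omega^2}{12}\ge\frac{11}{12}.$$

Hence $\int(\bar F-F)^2\ge\frac{11}{36\pi}\big(\frac S{12+S}\big)^2$. For an independent copy $U'$, we have $\int F(1-F)=\frac12\mathbb E|a_0\cdot(U-U')|\le\frac14$. The bound follows because $11/(9\pi)>1/3$.

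### B.3 CRPS upper bound

For any training data, $V_j$ and $V_{j+1}$ share a cell of $\mathcal P_{t_j}$. Every path therefore satisfies

$$|a_0\cdot(V_{m+1}-V_1)|\le r:=\sqrt d\sum_js_{t_j}.$$

Let $F_N$ be the empirical distribution function of $a_0\cdot u$ over the training points in $B$. Then $F_N(y-r)\le\hat F(y)\le F_N(y+r)$, and so

$$(\hat F-F)^2(y)\le2\sum_\pm\Big[(F_N-F)^2(y\pm r)+\big(F(y\pm r)-F(y)\big)^2\Big].$$

Integrating and taking expectations gives at most $\frac4N\int F(1-F)+4r^2\sup F'$.

Some entry of $a_0$ has size at least $d^{-1/2}$, so $\sup F'\le\sqrt d$. Consequently $\int F(1-F)\ge d^{-1/2}\int F(1-F)F'=1/(6\sqrt d)$. Dividing gives $4/N+24dr^2$. ∎

## Appendix C. Proof of Theorem 3

Let $\Pi_j$ average a function over the cells of $\mathcal P_{t_j}$. It is an orthogonal projection in $L^2$ that preserves integrals. Let $\hat u_j$ be the forecast density after $j$ steps, with $\hat u_0=\mathbf 1_B$. Its mean over the data is $\bar u_j=\Pi_j\cdots\Pi_1\mathbf 1_B$. The expected loss is

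$$\|\bar u_m-\mathbf 1_B\|_2^2+\sigma_m^2,\qquad \sigma_j^2:=\mathbb E\|\hat u_j-\bar u_j\|_2^2 .$$

For $i\ge j$, expansion gives $\|A_{t_j}A_{t_i}^{-1}\|\le\Lambda^{-(i-j)}$. Moving within one cell of each of $\mathcal P_{t_j},\dots,\mathcal P_{t_m}$ therefore displaces a point by an element of

$$A_{t_j}^{-1}\{w:|w|\le\kappa\},\qquad \kappa=\frac{\sqrt d}{1-1/\Lambda}.\tag{6}$$

Write $\delta=\delta_{t_1}$, and note that $\delta<1$.

### C.1 Bias

By (6), $\bar u_m(y)$ is an average of values of $\mathbf 1_B$ within distance $\kappa\delta$ of $y$. So $0\le\bar u_m\le1$, and $\bar u_m=\mathbf 1_B$ outside a boundary layer of volume at most $C\delta$. This gives $\|\bar u_m-\mathbf 1_B\|_2^2\le C\delta$.

For the lower bound, put $\beta=1-\|\Pi_1\mathbf 1_B\|_2^2$. Later projections cannot increase the norm, so

$$\beta\le1-\|\bar u_m\|_2^2=\int\bar u_m(1-\bar u_m)\le\|\bar u_m-\mathbf 1_B\|_1\le\sqrt{C\delta}\,\|\bar u_m-\mathbf 1_B\|_2 .$$

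The last step is Cauchy–Schwarz on the boundary layer. Thus the squared bias is at least $\beta^2/(C\delta)$, whatever the later phases are.

Now $\beta=1-\langle\mathbf 1_B,\Pi_1\mathbf 1_B\rangle$ is the probability that $V_2\notin B$. For a uniform phase $\theta_{t_1}$, equation (4) gives $V_2=V_1+y$, with $y=A_{t_1}^{-1}(W_1-W_1')$ independent of $V_1$. Since $|y|\le\sqrt d\,\delta\le\sqrt d$,

$$\Pr(V_1+y\notin B\mid y)\ge\min(1,|y|_\infty)\ge|y|/d .$$

Also $\mathbb E|y|^2\ge\delta^2/6$, so $\mathbb E|y|\ge\mathbb E|y|^2/(\sqrt d\,\delta)\ge c\delta$. The phase average of $\beta$ is therefore at least $c\delta$. By Jensen's inequality, that of $\beta^2/(C\delta)$ is also at least $c\delta$.

Applying Lemma B on each level set of $t_1(x)$ shows that the bias contributes at least $c\,\mathbb E\delta_{t_1}$ to $R$.

### C.2 Variance

For a point $\xi$, let $G_j(\xi)$ be $\Pi_m\cdots\Pi_{j+1}$ applied to the uniform density on the cell of $\mathcal P_{t_j}$ containing $\xi$. We have

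$$\hat u_m-\bar u_m=\sum_j\Pi_m\cdots\Pi_{j+1}(\hat u_j-\Pi_j\hat u_{j-1}).$$

The terms are martingale differences, so they are orthogonal in expectation. Training points in different cells are independent. Hence

$$\sigma_m^2=\frac1N\sum_{j=1}^m\mathbb E\sum_{Z\in\mathcal P_{t_{j-1}}}\Big(\int_Z\hat u_{j-1}\Big)^2\Big[\mathbb E\|G_j(\xi_Z)\|_2^2-\|\mathbb EG_j(\xi_Z)\|_2^2\Big],\tag{7}$$

where $\xi_Z$ is uniform on $Z$. We use four facts.

- The density $\hat u_{j-1}$ is constant on cells, so $\sum_Z(\int_Z\hat u_{j-1})^2=\|\hat u_{j-1}\|_2^2/J_{t_{j-1}}$.
- By (6), its support has volume at most $C$. Hence $c\le\mathbb E\|\hat u_{j-1}\|_2^2\le1+\sigma_{j-1}^2$.
- By (6), $G_j(\xi)$ is a probability density whose support has volume at most $C/J_{t_j}$. Together with contraction, this gives $cJ_{t_j}\le\|G_j(\xi)\|_2^2\le J_{t_j}$.
- The function $\mathbb EG_j(\xi_Z)$ is $\Pi_m\cdots\Pi_j$ applied to the uniform density on $Z$. Its squared norm is at most $J_{t_{j-1}}$.

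The bracket in (7) is nonnegative, so these facts give

$$\frac cN\sum_j(cg_j-1)_+\le\sigma_m^2\le\sum_j\frac{g_j}N(1+\sigma_{j-1}^2).$$

The upper bound also holds for each truncated schedule. Induction gives $1+\sigma_m^2\le\prod_j(1+g_j/N)$, which proves (1).

For (2), note that $g_1=J_{t_1}$. If $cg_1\ge2$, then $(cg_1-1)_+\ge cg_1/2$. Otherwise $J_{t_1}$ is bounded, and $\delta_{t_1}\ge J_{t_1}^{-1/d}$ gives $J_{t_1}/N\le C\delta_{t_1}$. ∎

## Appendix D. Proofs for Section 5

### D.1 Corollary 4

A $C^2$ expanding map has an invariant density $\rho_0$ with $c\le\rho_0\le C$ (Krzyżewski and Szlenk, 1969). Each point has $e^{K_0\tau}$ preimages under $f^\tau$, so $\mathbb EJ_\tau=e^{K_0\tau}$. By invariance of $\rho_0$, every step of length $\tau$ has $\mathbb Eg_j\asymp e^{K_0\tau}$.

If $\tau$ exceeds a constant $\tau_0$, then $cg_j\ge2$ on every full step. There are at least $T/(2\tau)$ full steps, so (1) gives the lower bound in (3). If $\tau\le\tau_0$, then $R\ge c\,\mathbb E\delta_\tau\ge c$ already.

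For the upper bound, let $\mathcal L$ be the transfer operator, so that $\int\varphi\cdot(\psi\circ f)=\int(\mathcal L\varphi)\psi$. Then

$$\mathcal L^\tau\big[(1+J_\tau/N)\rho_0\big](y)=\rho_0(y)+\frac1N\sum_{f^\tau z=y}\rho_0(z)\le\Big(1+\frac{Ce^{K_0\tau}}N\Big)\rho_0(y).$$

Applying this one step at a time gives $\int\prod_j(1+g_j/N)\,\rho_0\le(1+Ce^{K_0\tau}/N)^m$.

Subtract $1$, and use $\rho_0\ge c$ and $m\le2T/\tau$. When $(T/\tau)e^{K_0\tau}\le N$, the variance term in (1) is at most $C(T/\tau)e^{K_0\tau}/N$. Otherwise the upper bound in (3) is trivial.

For $d=1$ we use standard thermodynamic formalism (Parry and Pollicott, 1990, Chapters 2–4). For each $q$, uniformly in $y$ and $\tau$,

$$\sum_{f^\tau z=y}|(f^\tau)'(z)|^{-q}\asymp e^{\tau P(q)}.$$

Moreover, $P(0)=K_0$ and $P(1)=0$. The function $P$ is convex, and is strictly convex unless $\log|f'|$ is cohomologous to a constant.

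A change of variables gives $\mathbb E\delta_\tau=\int\sum_{f^\tau z=y}|(f^\tau)'(z)|^{-2}dy\asymp e^{-K_2\tau}$. Item 1 follows from (2) by minimizing $e^{-K_2t}+e^{K_0t}/N$. Item 2 follows from (3), since $T/\tau=N^{o(1)}$.

Convexity at $q=0,1,2$ gives $K_2\le K_0$. Equality forces $\log|f'|$ to be cohomologous to a constant, and then all periodic orbits have the same exponent. ∎

### D.2 Theorem 5

For large $M$, with probability at least $1-Ce^{-cN}$, the pilot has a point in each of the $2^d$ corner subcubes of $B$ of side $1/4$. The convex hull of these points contains $[1/4,3/4]^d$, since no hyperplane can separate a point of that cube from them.

On this event, allowing for the $o(1)$ linearization error, the hull at time $t$ contains a translate of $\frac13A_tB$. It is also contained in the image under $A_t$ of a ball of radius $C$, because $\|A_t^{-1}\|\le1$. Therefore, for all $t\le T$,

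$$\mathrm{vol}_t\asymp J_t,\qquad \mathrm{wid}_t\asymp1/\delta_t .$$

The sequence $J_t$ increases, $\delta_t$ decreases, and each changes by a bounded factor per unit time. The rule had not stopped before $\hat\tau$, so $J_{\hat\tau}/N\le C\delta_{\hat\tau}$. This also holds when $\hat\tau=1$. If $\hat\tau<T$, the stopping condition gives $\delta_{\hat\tau}\le CJ_{\hat\tau}/N$.

Use the first inequality to compare with times $t\le\hat\tau$, and the second to compare with $t>\hat\tau$. This yields

$$\delta_{\hat\tau}+J_{\hat\tau}/N\le C\mu(x),\qquad \mu(x):=\min_{1\le t\le T}(\delta_t+J_t/N).$$

The upper bounds of Appendix C hold for all phases, so they apply conditionally on the pilot. The unit steps have $g_j\le C$. On the good event, the expected loss is therefore at most

$$C\delta_{\hat\tau}+(1+J_{\hat\tau}/N)(1+C/N)^T-1\le C\big(\mu(x)+T/N\big).$$

On its complement, the expected loss is at most $e^{CT}$. This contributes at most $Ce^{-cN+C\sqrt N}\le C/N$.

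Since $\delta_t\ge J_t^{-1/d}$, we have $\mu(x)\ge N^{-1/(d+1)}\ge N^{-1/2}\ge T/N$. Both remainders are absorbed, and $R\le C\,\mathbb E\mu$.

Finally, let $d=1$, so that $\delta_t=1/J_t$. If $\Lambda^T\ge\sqrt N$, there is a first time $1\le t\le T$ with $J_t\ge\sqrt N$. At that time $J_t\le C\sqrt N$, and hence $\mu(x)\le CN^{-1/2}$. ∎
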